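\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\itshape\ }{\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\GR}{G_{\R}}
\newcommand{\KR}{K_{\R}}
\newcommand{\UR}{U_{\R}}
\newcommand{\tG}{\tilde G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gr}{\mathfrak g_{\R}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\hbt}{\mathbin{\widehat\boxtimes}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\MS}{SS}
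\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the Schmid--Vilonen character formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this paper is to give a short, direct proof of the two
character formulas of Schmid and Vilonen \cite{SV}. Each of them computes the
character of a representation of a reductive Lie group from an equivariant
sheaf on the flag variety, the first as an integral over the characteristic
cycle, the second as a sum over fixed points.

The compact case shows what to aim for. Let a compact group act on the
cohomology of a homogeneous line bundle over its flag variety $X$. The
diagonal of $X\times X$ carries the kernel of the identity operator. By Serre
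duality and the K\"unneth formula, the class of this kernel is
$\sum\pm\,v_i\otimes w_i$, for a pair of dual bases. Restrict it to the graph
of a group element and integrate: the result is the alternating trace of that
element, and it is also a sum over the fixed points. This is a familiar proof
\cite{GH} of the Atiyah--Bott formula \cite{AB}, hence of Weyl's formula.
Kirillov's formula then follows by localizing the integral over a coadjoint
orbit, as Berline and Vergne observed \cite{BV}. We shall carry out the same
plan without compactness.

Let $\GR$ be a real form of a connected complex reductive group $G$, and $X$
the flag variety of $G$, of dimension $n$. Kashiwara and Schmid \cite{KSd}
attach admissible representations to any twisted $\GR$-equivariant sheaf $\cF$
on $X$. Their alternating sum has a character $\Theta(\cF)$ on the group and a
character $\theta(\cF)$ on the Lie algebra. The integral formula of \cite{SV}
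reads
\[
\int_{\gr}\theta(\cF)\,f\,d\zeta\ =\ \frac1{(2\pi i)^n\,n!}
\int_{\CC(\cF)}\mu_\lambda^*\hat f\ (-\sigma+\pi^*\tau_\lambda)^n .
\tag{1.1}
\]
Integrals of this kind were introduced by Rossmann \cite{R}; the content of
(1.1) is that the right cycle is the characteristic cycle $\CC(\cF)$. The fixed
point formula, conjectured by Kashiwara \cite{Ka1}, reads
\[
\int_{\GR}\Theta(\cF)\,f\,dg\ =\ \int_{c(\cF)}(q^*f)\,\tilde\omega .
\tag{1.2}
\]
Here $c(\cF)$ is a cycle in $\{(g,x)\in\GR\times X\mid gx=x\}$ whose
coefficients are local Lefschetz numbers. We prove both formulas, and the
pointwise versions of (1.2), under the hypotheses of \cite{SV}: the sheaf is
arbitrary, the parameter $\lambda$ may be singular or non-integral, and $\GR$
may be disconnected. One side assertion of \cite{SV}, a symmetry of $c(\cF)$
for singular $\lambda$, is false as stated; see the end of \S4.

The original proof verifies the formulas for the discrete series, using the
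work of Harish-Chandra, Schmid and Rossmann. It then propagates them by
coherent continuation, parabolic induction and intertwining functors. A second
route is obtained by combining two later papers, which are the closest to
ours. Guillermou \cite{Gu} develops an index theory for transversally elliptic
$\mathcal D$-modules, in which a microlocal product of characteristic classes
defines a hyperfunction on $\GR$; identifying this hyperfunction with the
character, he obtains Kashiwara's formula. Libine \cite{L} deduces (1.1) from
the fixed point formula. He cuts $\cF$ along Schubert cells, deforms
$\CC(\cF)$ into a sum of cotangent spaces by means of the open embedding
theorem, and applies a second deformation to make the integral converge.

Like Guillermou, we treat the character as a hyperfunction, but we need no
microlocal product and no index theory for $\mathcal D$-modules. The reason is
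that the map $(g,x)\mapsto(x,gx)$ is a \emph{submersion} once $g$ is allowed
to range over the complex group. Pulling back by it commutes with duality, and
so any kernel on $X\times X$ determines a hyperfunction on $\GR$. A kernel of
rank one goes to a matrix coefficient, and the kernel of the identity goes to
the right hand side of (1.2). Comparing $\KR$-types finishes the proof. For
(1.1) we follow Libine's strategy. His first deformation is replaced by the
remark that a bundle of closed half spaces has no Borel--Moore homology, and
for the second we use a gradient flow.

From representation theory we take only the theorem of Kashiwara and Schmid
which defines the characters, and Harish-Chandra's regularity theorem. Apart
from the trivial representation, which fixes a sign, no particular
representation appears. No result of \cite{SV}, \cite{Gu} or \cite{L} is used.

Section 2 sets up the notation, and sections 3 and 4 state the formulas. In
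\S5 we compute the local Lefschetz numbers. The proof of (1.2) occupies \S6,
and that of (1.1) occupies \S7.

\section{Sheaves and representations}

Throughout, $G$ is a connected complex reductive group of dimension $d$,
defined over $\R$, and $\GR$ is an open subgroup of $G(\R)$, with maximal
compact subgroup $\KR$. German letters denote Lie algebras, and $\GR'$, $\gr'$
are the regular semisimple sets. The stabilizer $B_x$ of a point $x\in X$ maps
onto the universal Cartan group $H$. We write $g_x\in H$ for the image of
$g\in B_x$, and $\nu_x$ for the pullback to $\fb_x$ of $\nu\in\fh^*$. The
positive roots $\alpha\in\Phi^+$ are the weights of $T_xX$, and $\rho$ is half
their sum. Complex manifolds carry their complex orientation, and we fix an
orientation of $\GR$.

A sheaf will mean an object of the bounded derived category of sheaves of
complex vector spaces, and constructible will mean $\R$-constructible. Traces
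on graded spaces are alternating, and tensor factors are permuted by the Koszul
sign rule. For a sheaf $\cS$ on a manifold we put
$\cS^\vee=R\mathcal Hom(\cS,\C)$; on $X$, the Verdier dual is
$\mathbb D\cS=\cS^\vee[2n]$. For constructible sheaves, and any submersion $s$,
the natural maps give isomorphisms \cite[Chapters 3 and 8]{KSa}
\[
\cS^{\vee\vee}\cong\cS,\qquad
(\cS\boxtimes\cT)^\vee\cong\cS^\vee\boxtimes\cT^\vee,\qquad
(s^{-1}\cS)^\vee\cong s^{-1}(\cS^\vee).
\tag{2.1}
\]

The enhanced flag variety $\hat X\cong G/[B_x,B_x]$ is a $G$-equivariant
principal $H$-bundle over $X$, on which $h\in H$ acts as right multiplication
by $h^{-1}$. Fix $\lambda\in\fh^*$. A sheaf on $X$ with twist $\lambda-\rho$ is
a sheaf on $\hat X$ which is locally constant along the fibers, with the
monodromy of $e^{\lambda-\rho}$. A local section of $\hat X$ turns it into an
ordinary sheaf, and two sections give canonically isomorphic results once a
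logarithm of their ratio is chosen. Thus the usual operations extend to twisted
sheaves; twists add under tensor product, and integral twists are trivial
\cite[\S7]{Ka2}. Let $\mathrm D_{\GR}(X)_\lambda$ be the constructible
$\GR$-equivariant derived category \cite{BL} with twist $\lambda-\rho$. The
holomorphic functions on $\hat X$ which are proportional to $e^{\lambda-\rho}$
along the fibers form a sheaf $\cO_X(\lambda)$ with the same twist.

\begin{stmt}{2.2 Theorem (Kashiwara--Schmid \cite{KSd,Ka2})}
For $\cG\in\mathrm D_{\GR}(X)_\lambda$, the action of $\GR$ by translation
makes each $\Ext^j(\cG,\cO_X(\lambda))$ a smooth Fr\'echet representation,
admissible and of finite length. The derived action of $\fg$ is induced by its
action on $\cO_X(\lambda)$ by differential operators.
\end{stmt}

From now on we fix $\cF\in\mathrm D_{\GR}(X)_{-\lambda}$ and put
\[
\cG=\mathbb D\cF\in\mathrm D_{\GR}(X)_\lambda,\qquad
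\Theta(\cF)=\sum_j(-1)^j\ \text{character of }\Ext^j(\cG,\cO_X(\lambda)).
\]
Harish-Chandra's regularity theorem \cite{HC1,HC2} says that characters are
locally integrable functions, real analytic on $\GR'$. It also says that a
distribution on $\gr$ which is invariant under the identity component of $\GR$,
and is an eigenvector for $S(\fg)^G$, is a locally integrable function, real
analytic on $\gr'$. By definition, $\theta(\cF)$ is the locally integrable
function on $\gr$, analytic on $\gr'$, which agrees near $0$ with
$(\det\exp_*)^{1/2}\exp^*\Theta(\cF)$.

\section{The integral formula}

Let $\pi:T^*X\to X$ be the cotangent bundle, $\sigma=\sum d\xi_j\wedge dz_j$
its holomorphic symplectic form, and $\mu:T^*X\to\fg^*$ the moment map. Thus
$\mu(x,\xi)(\zeta)=\langle\xi,v_\zeta(x)\rangle$, where $v_\zeta$ is the vector
field generated by $\zeta\in\fg$. Choose a compact real form $\UR\supset\KR$ of
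$G$. The torus $\UR\cap B_x$ has a root space decomposition, and we extend
$\lambda_x$ to $\fg$ by making it vanish on all its root spaces. Rossmann's
twisted moment map and the accompanying two forms are
\[
\mu_\lambda(x,\xi)=\lambda_x+\mu(x,\xi),\qquad
\tau_\lambda\bigl(v_{\zeta_1}(x),v_{\zeta_2}(x)\bigr)
=\lambda_x([\zeta_1,\zeta_2]),\qquad
\omega_\lambda=-\sigma+\pi^*\tau_\lambda,
\]
where $\zeta_1,\zeta_2\in\mathfrak u_\R$. For $f\in C_c^\infty(\gr)$ and
$\nu\in\fg^*$, put $\hat f(\nu)=\int_{\gr}e^{\nu(\zeta)}f(\zeta)\,d\zeta$.

We identify $T^*X$ with the real cotangent bundle by $\xi\mapsto2\re\xi$. The
characteristic cycle $\CC(\cS)$ of a constructible sheaf is a conic subanalytic
$2n$-cycle, carried by the microsupport $\MS(\cS)$ \cite[Chapter 9]{KSa}. Its
definition is local on $X$, so it applies to twisted sheaves, and it is
normalized by $\CC(\C_X)=[X]$. Kashiwara's index theorem \cite[\S9.5]{KSa}
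expresses the Euler characteristic as an intersection number with the zero
section:
\[
\chi(X,\cS)\ =\ (-1)^n\,[X]\cdot\CC(\cS).
\tag{3.1}
\]
The sign can be read off from the case $\cS=\C_X$, since
$[X]\cdot[X]=(-1)^n\chi(X)$. The first character formula, \cite[3.8]{SV}, is:

\begin{stmt}{3.2 Theorem}
For every $f\in C_c^\infty(\gr)$,
\[
\int_{\gr}\theta(\cF)\,f\,d\zeta\ =\ \frac1{(2\pi i)^n\,n!}
\int_{\CC(\cF)}\mu_\lambda^*\hat f\ \omega_\lambda^n ,
\]
and the integral on the right converges absolutely.
\end{stmt}

\section{Character cycles and the fixed point formula}

Put $Y=G\times X$ and $Y_\R=\GR\times X$, and define
\[
q(g,x)=g,\qquad p(g,x)=x,\qquad a(g,x)=gx,\qquad s=(p,a):Y\to X\times X.
\]
Because $G$ is transitive on $X$, the map $s$ is a submersion. The inverse
image $\tG=s^{-1}\Delta$ of the diagonal is therefore a complex manifold of
dimension $d$. Let $\tG_\R=\tG\cap Y_\R$. The part of $\tG_\R$ above a
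$\GR$-orbit in $X$ is the bundle of isotropy groups, and every isotropy group
contains a Cartan subgroup which meets all its components \cite{W}. Hence
$\tG_\R$ has real dimension $d$, and the complement of $q^{-1}\GR'$ in it has
smaller dimension.

The branches of $e^{\lambda-\rho}(g_x)$ span a local system
$\C_\lambda\subset\cO_{\tG}$, which we extend by zero to $Y$. Let $\omega$ be
the invariant holomorphic $d$-form on $G$ which induces the Haar measure $dg$
on $\GR$. On $\tG$ we put
\[
\tilde\omega\ =\ q^*\omega\Big/\prod_{\alpha\in\Phi^+}(1-e^{-\alpha}(g_x)).
\tag{4.1}
\]
This form is holomorphic on all of $\tG$, as will be seen in \S6.

Consider $\cA=p^{-1}\cG$ and $\cB=a^{-1}\cG$. The action of $G$ identifies the
bundles $p^*\hat X$ and $a^*\hat X$. So $\cA$ and $\cB$ have the same twist,
and $p^*\cO_X(\lambda)\cong a^*\cO_X(\lambda)$. The equivariance of $\cG$ gives
an isomorphism $\phi:\cB|_{Y_\R}\to\cA|_{Y_\R}$. By (2.1), the untwisted
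sheaves
\[
\cP=s^{-1}(\cG\boxtimes\cG^\vee)=\cA\otimes\cB^\vee
\qquad\text{and}\qquad \cP^\vee=\cA^\vee\otimes\cB
\tag{4.2}
\]
are indeed dual to each other. Each has an evaluation map:
\[
e_\Delta:\cP\longrightarrow\C_\lambda,\qquad\qquad
e_\R:\cP^\vee\longrightarrow\C_{Y_\R}.
\tag{4.3}
\]
The map $e_\R$ restricts to $Y_\R$, applies $\phi$, and pairs $\cA^\vee$ with
$\cA$. The map $e_\Delta$ is the pullback of
$\ev:\cG\boxtimes\cG^\vee\to\C_\Delta$. Its target needs a word of
explanation. The twist of $\cG\boxtimes\cG^\vee$ is trivialized on $\Delta$,
and also after pullback to $Y$. On $\tG$ the two trivializations differ by a
local system of rank one. Applying both to $\cO_X(\lambda)$ in place of $\cG$
embeds this local system in $\cO_{\tG}$, as the span of the scalar
$e^{\lambda-\rho}(g_x)$ by which $g$ acts on the fiber at $x$. So it is
$\C_\lambda$.

The dual of $\C_\lambda$ on $Y$ is the inverse local system placed in degree
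$2n$, and $\C_{Y_\R}^\vee=\C_{Y_\R}[-d]$. Transposition and Poincar\'e duality
give
\[
\Hom(\C_\lambda^\vee,\C_{Y_\R})\ \cong\ \Hom(\C_{Y_\R}^\vee,\C_\lambda)
\ =\ H^d_{\tG_\R}(\tG,\C_\lambda)\ \cong\ H_d^{BM}(\tG_\R;\C_\lambda).
\tag{4.4}
\]
The last group consists of the locally finite $d$-cycles whose coefficients are
sections of $\C_\lambda$; in \cite{SV} it is written
$\mathrm H^{inf}_d(\tG_\R,\C_{-\lambda})$. We define
\[
c(\cF)\ =\ \text{the cycle of }\ e_\R\circ e_\Delta^\vee,\ \
\text{or equivalently of its transpose }\ e_\Delta\circ e_\R^\vee .
\tag{4.5}
\]
Its coefficient at a point $(t,x)$ above $\GR'$ has a numerical value, denoted
by $c_{t,x}$. We normalize the sign of Poincar\'e duality so that $c_{t,x}=1$
when $\cF=\C_X$ and $\lambda=\rho$.

This is Kashiwara's cycle. Indeed, $e_\Delta^\vee$ is the pullback of the class
in $H^0_\Delta(X\times X,\mathbb D\cG\boxtimes\cG)$ which represents the
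identity of $\cG$, and his recipe is to pull this class back to $\GR\times X$,
apply $\phi$, and evaluate. In \cite[(5.10)]{SV} the same steps are performed
on $\GR\times H\times\hat X$. Locally $\hat X=X\times H$, and the additional
variables contribute only the transverse equation $h=g_x$, with multiplicity
one, and the factor $e^{\lambda-\rho}(h)$. The two cycles therefore agree. The
second character formula, \cite[5.12]{SV}, is:

\begin{stmt}{4.6 Theorem}
For every $f\in C_c^\infty(\GR)$,
\[
\int_{\GR}\Theta(\cF)\,f\,dg\ =\ \int_{c(\cF)}(q^*f)\,\tilde\omega .
\]
\end{stmt}

To state the pointwise versions, let $T_\R$ be a Cartan subgroup and $x$ one of
its fixed points. The exponential map identifies
$\bigoplus_{\alpha\in\Phi^+}\fg^{\alpha_x}$ with an open Schubert cell
$N\subset X$ centered at $x$, on which $T_\R$ acts linearly. Acting in the same
way on a point $\hat x$ above $x$ gives a section of $\hat X$ over $N$, which
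turns $\cG$ into an ordinary sheaf $\cG(x)$ on $N$. If $t\in T_\R$, and
$\ell\in\fh$ is a logarithm of $t_x$, the pair $(t,\ell)$ preserves this
section and so defines an isomorphism $t^{-1}\cG(x)\to\cG(x)$; here $t^{-1}$
means inverse image. Its product with $e^{(\lambda-\rho)(\ell)}$ does not
depend on $\ell$. We call this product $\phi_t$.

Now split $N=N'\oplus N''$ into sums of root spaces, in any way such that
$|e^{\alpha_x}(t)|\le1$ on $N'$ and $|e^{\alpha_x}(t)|\ge1$ on $N''$. For
$\zeta\in\mathfrak t_\R$ we use a splitting attached to $t=\exp\zeta$. Each
expression below involves only one of the two subspaces, so all the choices
permitted in \cite[5.24 and 5.27]{SV} are covered.

\begin{stmt}{4.7 Theorem}
\textup{a)} For $t\in\GR'$, one has
$\Theta(\cF)(t)=\sum_{x\in X^t}c_{t,x}\big/
\prod_{\alpha\in\Phi^+}(1-e^{-\alpha_x}(t))$, and
\[
c_{t,x}\ =\ \tr\bigl(\phi_t\,,\,(R\Gamma_{N'}\cG(x))_x\bigr)
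\ =\ \tr\bigl(\phi_t\,,\,R\Gamma_{\{x\}}(\cG(x)|_{N''})\bigr).
\]
\textup{b)} For $\zeta\in\gr'$, one has
$\theta(\cF)(\zeta)=\sum_{x\in X^\zeta}d_{\zeta,x}\,e^{\lambda_x(\zeta)}\big/
\prod_{\alpha\in\Phi^+}\alpha_x(\zeta)$, where
\[
d_{\zeta,x}\ =\ \chi\bigl((R\Gamma_{N'}\cG(x))_x\bigr)
\ =\ \chi\bigl(R\Gamma_{\{x\}}(\cG(x)|_{N''})\bigr).
\]
As a function of $\zeta$, this integer is constant on each component of
$\mathfrak t_\R\cap\gr'$.
\end{stmt}

For regular $\lambda$ the exponentials $e^{\lambda_x}$ are linearly
independent. In that case $c(\cF)$ is the only cycle satisfying 4.6, so it is
the character cycle of $\Theta(\cF)$. For singular $\lambda$ several cycles
represent the same character, and \cite[5.12]{SV} asserts in addition that
$c(\cF)$ is the one which is antisymmetric under the stabilizer of $\lambda$ in
the Weyl group. That addition has to be dropped. For $\GR=SU(2)$, $\lambda=0$
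and $\cF=\C_X$, the character vanishes, whereas the two coefficients of
$c(\cF)$ are $e^{\rho}(t)$ and $e^{-\rho}(t)$. None of the formulas is
affected.

\section{Local terms}

In this section we deduce theorem 4.7 from theorem 4.6. Let $t$ be a real
analytic automorphism of an oriented manifold, $\cS$ a constructible sheaf, and
$\phi:t^{-1}\cS\to\cS$ a morphism. Pulling back the class of the identity of
$\cS$ to the graph of $t$, applying $\phi$, and evaluating, one obtains a
number at each isolated fixed point. This \emph{local term} depends only on the
germ of the data. Kashiwara's Lefschetz theorem \cite[\S9.6]{KSa} states that
if $\cS$ has compact support and $t$ has finitely many fixed points, then the
local terms add up to the trace of $\phi$ on the global cohomology of $\cS$.

The next lemma is a case of a theorem of Goresky and MacPherson \cite{GM}. We
prove it by the truncation method of \cite{GM} and \cite[\S9.6]{KSa}, which
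will be needed again in \S7.

\begin{stmt}{5.1 Lemma}
Let $N=N'\oplus N''$ be a Hermitian vector space, and $t$ a linear automorphism
without the eigenvalue $1$ which preserves both summands. Suppose that
$|tz|\le|z|$ on $N'$ and $|tz|\ge|z|$ on $N''$. Then the local term of
$\phi:t^{-1}\cS\to\cS$ at $0$ equals the trace of $\phi$ on
$(R\Gamma_{N'}\cS)_0$, and also its trace on $R\Gamma_{\{0\}}(\cS|_{N''})$.
\end{stmt}

\begin{proof}
For open balls $D'\subset N'$ and $D''\subset N''$ about the origin, put
\[
\cS_1=(R\Gamma_{D'\times N''}\,\cS)\otimes\C_{N'\times D''},\qquad
\cS_2=\cS\otimes\C_{\overline{D'}\times D''}.
\]
Both have compact support and agree with $\cS$ near $0$. Since
$t^{-1}D'\supset D'$ and $t^{-1}D''\subset D''$, restriction in the first
variable and extension by zero in the second turn $\phi$ into morphisms
$t^{-1}\cS_i\to\cS_i$. By the Lefschetz theorem, the local term is the trace on
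$R\Gamma(N,\cS_i)$, for either $i$ and any radii.

If $\cT$ is constructible on a vector space and $D$ is a small enough ball,
then $R\Gamma(\overline D,\cT)\cong R\Gamma(D,\cT)\cong\cT_0$ and
$R\Gamma_{\{0\}}\cT\cong R\Gamma_c(D,\cT)$ \cite[\S8.4]{KSa}. We apply this in
one variable at a time. For $D'$ small, and $D''$ small depending on $D'$,
projection to $N''$ and base change give
\[
R\Gamma(N,\cS_1)\ \xleftarrow{\ \sim\ }\ R\Gamma(D',R\Gamma_{N'}\cS)
\ \xrightarrow{\ \sim\ }\ (R\Gamma_{N'}\cS)_0 .
\tag{5.2}
\]
For $D''$ small, and $D'$ small depending on $D''$, projection to $N'$ gives
\[
R\Gamma(N,\cS_2)\ \xrightarrow{\ \sim\ }\ R\Gamma_c(D'',\cS|_{N''})
\ \xleftarrow{\ \sim\ }\ R\Gamma_{\{0\}}(\cS|_{N''}).
\tag{5.3}
\]
Each arrow either restricts to a $t$-invariant subspace or forgets supports in
one. So all of them commute with $\phi$.
\end{proof}

\begin{proof}[Proof of theorem 4.7, granting 4.6]
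Above $\GR'$ the map $q:\tG_\R\to\GR$ is a covering, so the formula for
$\Theta(\cF)(t)$ follows from 4.6 and (4.1). The slice $\{t\}\times X$ meets
$\tG_\R$ transversely in $Y_\R$. Hence $c_{t,x}$ can be computed by restricting
$e_\R\circ e_\Delta^\vee$ to the slice. Near $(t,x)$, untwist by means of the
section over $N$ and a logarithm $\ell$ of $t_x$. This trivializes $\C_\lambda$
by the branch whose value at $(t,x)$ is $e^{(\lambda-\rho)(\ell)}$, and the
restricted class becomes, by definition, the local term of $\phi_t$. Lemma 5.1
now gives a).

For $t=\exp\zeta$, take for $\ell$ the image of $\zeta$ in $\fh$. Then
$(t,\ell)$ lies on a one parameter group which preserves the section, $N'$ and
$N''$. It therefore acts trivially on the two cohomology spaces, and
$c_{t,x}=d_{\zeta,x}\,e^{(\lambda-\rho)_x(\zeta)}$ for small regular $\zeta$.
In particular, the two Euler characteristics agree and are locally constant.
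Since
$(\det\exp_*)^{1/2}=\prod_{\alpha\in\Phi^+}(e^{\alpha/2}-e^{-\alpha/2})/\alpha$,
we obtain b) near $0$. The integers $d_{\zeta,x}$ are constant along rays, so
b) follows on all of $\gr'$ by analytic continuation.
\end{proof}

\section{The kernel of the identity}

We now prove theorem 4.6. Put $\cL=\cO_X(\lambda)$ and
$\cK=\cO_X(-\lambda)[n]$. The canonical sheaf $\Omega_X$ has weight $-2\rho$,
so multiplication maps $\cL\otimes\cK$ to $\Omega_X[n]$. Write $\hbt$ for the
exterior product of $\cO$-modules, and consider the graded vector spaces
\[
\begin{aligned}
V&=\Ext^*(\cG,\cL), &\qquad U&=H^*(X,\cG\otimes\cK),\\
V'&=\Ext^*(\cG^\vee,\cK), & W&=\Ext^*(\cG\boxtimes\cG^\vee,\ \cL\hbt\cK).
\end{aligned}
\]
Integration over $X$ defines a pairing $\langle\ ,\ \rangle:V\otimes U\to\C$.
Evaluation of $\cG^\vee$ on $\cG$ defines $\iota:U\to V'$, and there is an
exterior product $V\otimes V'\to W$. The Lie algebra $\fg$ acts on $V$ and $W$
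through $\cL$, and on $U$ through $\cK$.

The Schwartz kernel of the identity operator on the Dolbeault complex is a
$\bar\partial$-closed current supported on $\Delta$. It defines a morphism
$\delta:\C_\Delta\to\cL\hbt\cK$, and we put
\[
\kappa\ =\ \delta\circ\ev\ \in\ W^0 .
\]

We shall analyze $\kappa$ by means of $\KR$. Let $\square$ be the Casimir
operator of a bi-invariant metric on $\KR$. Fix an eigenvalue $r$ of $\square$
on $L^2(\KR)$ and put $Q=\square-r$. Projection to the eigenspace is
convolution with a real analytic central function $\varepsilon_r$, and the
delta function at the identity can be written as $\varepsilon_r+Q\gamma_r$,
with $\gamma_r$ a central distribution. By theorem 2.2, distributions on $\KR$
act on $V$, and we obtain
\[
V=V_r\oplus QV,\qquad\text{where }\ V_r=\varepsilon_rV=\ker Q\ \text{ has
finite dimension.}
\tag{6.1}
\]

\begin{stmt}{6.2 Proposition}
Let $\{v_i\}$ be a homogeneous basis of $V_r$. There are homogeneous
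$w_i\in U$, orthogonal to $QV$, such that $\langle v_i,w_j\rangle=\delta_{ij}$
and
\[
\kappa\ \equiv\ \sum_i(-1)^{\deg v_i}\ v_i\boxtimes\iota(w_i)\pmod{QW^0}.
\]
\end{stmt}

The space of hyperfunctions on $\GR$ is
$H^d_{\GR}(G,\cO_G)=\Hom(\C_{\GR}^\vee,\cO_G)$. A real analytic function, that
is, a section of $\cO_G|_{\GR}$, becomes a hyperfunction upon multiplication by
the Thom class $\C_{\GR}^\vee\to\C_G$. This extends to an embedding of the
distributions: a distribution $T$ goes to the hyperfunction whose product with
$\omega$ is the Dolbeault class of $T\,dg$, regarded as a $(d,d)$-current on
$G$ supported on $\GR$. Let $T_c$ denote the distribution defined by the right
hand side of 4.6.

\begin{stmt}{6.3 Proposition}
There is a linear map $m$ from $W^0$ to the hyperfunctions on $\GR$ with the
following properties.

\textup{a)} It carries the action of $\fg$ into infinitesimal right
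translation.

\textup{b)} For $v\in V^j$ and $w\in U^{-j}$, the hyperfunction
$m(v\boxtimes\iota(w))$ is the real analytic function
$g\mapsto\langle gv,w\rangle$.

\textup{c)} $m(\kappa)=\pm T_c$, with a sign independent of $\cF$ and
$\lambda$.
\end{stmt}

Let us first see how the two propositions imply the theorem.

\begin{proof}[Proof of theorem 4.6]
Put $(\Pi_rT)(g)=\int_{\KR}T(gk)\,\varepsilon_r(k)\,dk$. This operator is
composed of a pullback by a submersion, a multiplication by an analytic
function, and an integration over compact fibers. It therefore acts on
hyperfunctions, compatibly with its action on distributions. It annihilates
the image of $Q$, and it fixes $g\mapsto\langle gv,w\rangle$ when $v\in V_r$.
Applying $\Pi_r\circ m$ to the congruence in 6.2, we find
\[
\pm\,\Pi_rT_c\ =\ \sum_i(-1)^{\deg v_i}\langle gv_i,w_i\rangle
\ =\ \tr(\varepsilon_r\,g\,\varepsilon_r\,,\,V)\ =\ \Pi_r\Theta(\cF).
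\]
Every distribution is the sum of its components $\Pi_rT$, so
$\pm T_c=\Theta(\cF)$. For $\cF=\C_X$ and $\lambda=\rho$ we have
$\Theta(\cF)=1$, while on $\GR'$ the distribution $T_c$ is
$\sum_x\prod_\alpha(1-e^{-\alpha_x})^{-1}$, which equals $1$ by Weyl's
denominator formula. So the sign is $+$.
\end{proof}

\begin{proof}[Proof of proposition 6.2]
We begin with contraction in the first variable. Let $p_1,p_2$ be the
projections of $X\times X$. For $w\in U$ and $k\in W$ we have, suppressing the
shifts by their degrees, a composite
\[
p_2^{-1}\cG^\vee\ \xrightarrow{\ w\ }\
p_1^{-1}(\cG\otimes\cK)\otimes p_2^{-1}\cG^\vee\ \xrightarrow{\ k\ }\
p_1^{-1}\cK\otimes(\cL\hbt\cK)\ \longrightarrow\ \Omega_X[n]\hbt\cK .
\]
Adjunction and integration over the first factor turn it into an element
$C_w(k)\in V'$. We claim that
\[
C_w(v\boxtimes v')=(-1)^{\deg v\deg w}\langle v,w\rangle\,v',\qquad
C_w(Qk)=C_{Qw}(k),\qquad C_w(\kappa)=\iota(w).
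\tag{6.4}
\]
The first identity is the definition, the sign coming from the interchange of
$w$ and $v$. The second is integration by parts: $\fg$ acts trivially on
$H^n(X,\Omega_X)$, and $\square$ is, up to sign, a sum of squares. For
$k=\kappa$ the composite factors through the diagonal as
\[
p_2^{-1}\cG^\vee\ \longrightarrow\ \Delta_*\cG^\vee\
\xrightarrow{\ \iota(w)\ }\ \Delta_*\cK\ \longrightarrow\
\Omega_X[n]\hbt\cK .
\]
The last arrow sends a section $u$ to the current $u(x)\,\delta(x,y)$, whose
integral over $x$ is $u(y)$. This proves the third identity.

Next we need a little duality theory. Represent $\cG$ by a bounded complex of
finite sums of sheaves $\C_O$, where the sets $O$ are open stars of a fine
triangulation \cite[\S8.1]{KSa}; the twist is trivial on each star. Mapping
this complex into the smooth Dolbeault resolution of $\cL$, we get a bounded
complex $E$ of nuclear Fr\'echet spaces with cohomology $V$, on which $Q$ acts
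continuously. In the same way we get a complex $E'$ with cohomology $V'$. The
dual complex $E^*$ consists of compactly supported currents, and computes $U$.
Since $C^\infty(O_1)\hot C^\infty(O_2)=C^\infty(O_1\times O_2)$, the complex
$E\hot E'$ computes $W$.

Let $M$ be the cone of $Q:E\to E$. Its cohomology has finite dimension by
(6.1), so there is a continuous quasi-isomorphism $H(M)\to M$. An exact complex
of nuclear Fr\'echet spaces stays exact when it is dualized, or tensored with
another such space \cite{Gr}. Applying this to the cone of $H(M)\to M$ gives
\[
H(M^*)=H(M)^*,\qquad H(M\hot E')=H(M)\otimes V' .
\]
Extend the coordinate functions of $V_r\cong V/QV\subset H(M)$ to homogeneous
linear forms on $H(M)$, and let $w_i$ be their images under
$H(M^*)\to H(E^*)=U$. Then $Qw_i=0$, the $w_i$ are orthogonal to $QV$, and
$\langle v_i,w_j\rangle=\delta_{ij}$.

Finally, the exterior product gives a morphism of exact sequences
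\[
\begin{array}{ccccccccc}
0&\to&(V/QV)\otimes V'&\to&H(M)\otimes V'&\to&(V_r\otimes V')[1]&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&W/QW&\to&H(M\hot E')&\to&(\ker Q|_W)[1]&\to&0.
\end{array}
\]
The middle arrow is bijective. The right one is injective, as one sees by
applying the $C_{w_i}$. Hence the left one is surjective, and
$\kappa=\sum v_i\boxtimes v_i'+Qk$ for some $v_i'\in V'$ and $k\in W^0$.
Applying $C_{w_i}$ and using (6.4), we obtain
$v_i'=(-1)^{\deg v_i}\iota(w_i)$.
\end{proof}

\begin{proof}[Proof of proposition 6.3]
Use $g$ and $y=gx$ as coordinates on $Y$. The isomorphism
$p^*\cL\cong a^*\cL$ identifies $s^*(\cL\hbt\cK)$ with the shifted relative
canonical sheaf $\Omega_{Y/G}[n]$. For $k\in W^0$, form the composite
\[
q^{-1}\C_{\GR}^\vee=\C_{Y_\R}^\vee\ \xrightarrow{\ e_\R^\vee\ }\ \cP\
\xrightarrow{\ s^{-1}k\ }\ s^{-1}(\cL\hbt\cK)\ \longrightarrow\
\Omega_{Y/G}[n].
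\tag{6.5}
\]
Adjunction and the integration map $Rq_*\Omega_{Y/G}[n]\to\cO_G$ turn it into a
morphism $\C_{\GR}^\vee\to\cO_G$. This is the hyperfunction $m(k)$.

a) The last arrow of (6.5) sends $u_1\boxtimes u_2$ to $(gu_1)(y)\,u_2(y)$. It
thus carries the action of $\fg$ on $u_1$ into right differentiation in $g$,
which commutes with integration over $y$.

b) Let $\vartheta:\C_{Y_\R}^\vee\to\C_Y$ be the Thom class. The two morphisms
\[
\begin{gathered}
\C_{Y_\R}^\vee\otimes\cB\ \xrightarrow{\ e_\R^\vee\otimes1\ }\
\cA\otimes\cB^\vee\otimes\cB\ \longrightarrow\ \cA,\\
\C_{Y_\R}^\vee\otimes\cB\ \xrightarrow{\ 1\otimes\phi\ }\
\C_{Y_\R}^\vee\otimes\cA\ \xrightarrow{\ \vartheta\otimes1\ }\ \cA
\end{gathered}
\]
coincide. Indeed $\cA=\cA^{\vee\vee}$, and after pairing with $\cA^\vee$ both
become $\vartheta\circ(1\otimes e_\R)$. Now $\iota(w)$ is $w$ followed by
evaluation. So for $k=v\boxtimes\iota(w)$, the composite (6.5) is the product
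of $\vartheta$ with the class
\[
\C_{Y_\R}\ \xrightarrow{\ w\ }\ (\cB\otimes a^{-1}\cK)|_{Y_\R}\
\xrightarrow{\ \phi\ }\ (\cA\otimes a^{-1}\cK)|_{Y_\R}\
\xrightarrow{\ v\ }\ \Omega_{Y/G}[n]|_{Y_\R}.
\]
By proper base change, the integral of this class over the fibers of $q$ is a
section of $\cO_G|_{\GR}$. Its value at $g$ is found by restricting to
$q^{-1}(g)$, where $v\circ\phi$ represents the translate $gv$. The value is
therefore $\langle gv,w\rangle$. Since $\vartheta$ is the pullback of the Thom
class of $\GR$ in $G$, the projection formula gives b).

c) For $k=\kappa$, the composite (6.5) is
\[
\C_{Y_\R}^\vee\ \xrightarrow{\ e_\Delta\circ e_\R^\vee\ }\ \C_\lambda\
\xrightarrow{\ s^*\delta\ }\ \Omega_{Y/G}[n].
\]
By (4.5), the first arrow is the class in $H^d_{\tG_\R}(\tG,\C_\lambda)$ of the
current of integration over $c(\cF)$. Because $s$ is a submersion, the second
arrow is computed by pulling back the current $\delta$. In local coordinates on
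$X\times X$, write $dy$ and $d(y-x)$ for the products of the $n$ corresponding
differentials. Then $\delta$ is obtained from the current of integration over
$\Delta$ by replacing the factor $d(y-x)$ with $dy$. Along $\tG$, which is
defined by the equations $y-x=0$, the volume form $dy\wedge q^*\omega$ is the
product of $d(y-x)$ with a unique holomorphic $d$-form on $\tG$. As
$x=g^{-1}y$, at the points of $\tG$ we have
\[
d(y-x)\wedge q^*\omega\ =\ \det(1-g^{-1}|_{T_yX})\ dy\wedge q^*\omega
\ =\ \prod_{\alpha\in\Phi^+}(1-e^{-\alpha}(g_y))\ dy\wedge q^*\omega .
\]
So that $d$-form is $\tilde\omega$, which in particular is holomorphic.

It follows that $s^*\delta\wedge q^*\omega$ sends a section $b$ of
$\C_\lambda\subset\cO_{\tG}$ to the direct image in $Y$ of the form
$\pm\,b\,\tilde\omega$. The same formula makes sense when $b$ is a current on
$\tG$ with values in $\C_\lambda$. Since $\tilde\omega$ is holomorphic of top
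degree, it defines a chain map from the de Rham resolution of $\C_\lambda$ to
the Dolbeault resolution of the canonical sheaf of $Y$, shifted by $n$.
Integration over the fibers is the direct image of currents. Hence
$m(\kappa)\,\omega$ is the class of the current
$\pm\,q_*(c(\cF)\wedge\tilde\omega)$, which is $\pm\,T_c\,dg$. The signs come
only from orientations and from the order of the factors, and do not involve
$\cF$ or $\lambda$.
\end{proof}

\section{Localization of the integral}

It remains to deduce theorem 3.2 from theorem 4.7b). For $\zeta\in\gr$ and
$f\in C_c^\infty(\gr)$, put
\[
\beta_\zeta=\frac{e^{\mu_\lambda(\zeta)}\,\omega_\lambda^n}{(2\pi i)^n\,n!},
\qquad\beta_f=\int_{\gr}f(\zeta)\,\beta_\zeta\,d\zeta,\qquad
J(f)=\int_{\CC(\cF)}\beta_f .
\]
We must show that $J=\theta(\cF)$. The first lemma recalls the standard
description of the twisted cotangent bundle.

\begin{stmt}{7.1 Lemma}
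There are a complex structure on $T^*X$ and an action of $G$, affine on the
fibers, for which $\omega_\lambda$ is holomorphic and invariant, and
$\mu_\lambda$ is holomorphic and equivariant. In particular, $\beta_\zeta$ is
closed. Let $x$ be a fixed point of $\zeta\in\gr'$, let $z_j$ be root
coordinates on the cell $N$, with dual coordinates $\xi_j$, and let $a_j$ be
the corresponding values $\alpha_x(\zeta)$. There are smooth functions $b_j(z)$
such that, with $\eta_j=\xi_j+b_j(z)$,
\[
\omega_\lambda=\sum dz_j\wedge d\eta_j,\qquad
\mu_\lambda(\zeta)=\lambda_x(\zeta)+\sum a_jz_j\eta_j .
\]
\end{stmt}

\begin{proof}
The map $(\pi,\mu_\lambda)$ identifies $T^*X$ with the complex manifold
$G\times_{B_x}(\lambda_x+\fb_x^\perp)\subset X\times\fg^*$. On
$G\times(\lambda_x+\fb_x^\perp)$, the one form $\langle\nu,g^{-1}dg\rangle$ is
$B_x$-invariant, and takes constant values on the vector fields generated by
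$\fb_x$. So $-d\langle\nu,g^{-1}dg\rangle$ descends to an invariant holomorphic
form on the quotient. Restrict to $g\in\UR$ and write $\nu=\lambda_x+\xi$. The
form $\langle\xi,g^{-1}dg\rangle$ is the pullback of the tautological one form
of $T^*X$, and $-d\langle\lambda_x,g^{-1}dg\rangle$ is the pullback of
$\tau_\lambda$, by the Maurer--Cartan equation. Thus the descended form is
$\omega_\lambda$. As a holomorphic form of top degree, $\beta_\zeta$ is closed.

Now restrict instead to the unipotent group which parametrizes $N$, and define
the $\eta_j$ by $\langle\nu,g^{-1}dg\rangle=\sum\eta_j\,dz_j$. This form
differs from $\sum\xi_j\,dz_j$ by $\langle\lambda_{gx},dg\,g^{-1}\rangle$, which
depends only on $z$. Conjugation by $\exp(u\zeta)$ multiplies $z_j$ by
$e^{ua_j}$, and $g^{-1}dg$ takes the value $\Ad(g^{-1})\zeta-\zeta$ on the
generator of this flow. Hence
$\sum a_jz_j\eta_j=\langle\nu,\Ad(g^{-1})\zeta-\zeta\rangle
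=\mu_\lambda(\zeta)-\lambda_x(\zeta)$.
\end{proof}

Fix a real analytic Hermitian norm $|\xi|$ on the fibers of $T^*X$, and a
Riemannian metric on $T^*X$ which is invariant under dilations where
$|\xi|\ge1$. All chains will be subanalytic, and conic where $|\xi|\ge1$. Such
chains compute the Borel--Moore homology of any closed conic subanalytic set,
since that is the homology of its part with $|\xi|\le1$ relative to its part
with $|\xi|=1$. A form which decreases rapidly in $|\xi|$ along such a chain is
integrable over it. Stokes' formula holds when both the form and its
differential decrease rapidly.

Let $h_\zeta$ be the function $\mu(\cdot)(\zeta)$ on $T^*X$. The sheaf $\cF$ is
locally constant along the flow of each $v_\zeta$ with $\zeta\in\gr$, so
\[
\re h_\zeta=0\quad\text{on }\MS(\cF),\qquad\text{for all }\zeta\in\gr .
\tag{7.2}
\]
Thus $\mu_\lambda$ stays at bounded distance from $i\gr^*$ along $\CC(\cF)$,
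and $\beta_f$ decreases rapidly there. So $J(f)$ converges absolutely and $J$
is a distribution. As Rossmann observed \cite{R}, it is an invariant
eigendistribution. Indeed, invariant polynomials are constant on the image of
$\mu_\lambda$. Moreover, by 7.1, differentiating $f$ along the adjoint action
replaces the closed form $\beta_f$ with its Lie derivative along a bounded
vector field, and this integrates to zero by Stokes' formula. In view of the
regularity theorem, it now suffices to compute $J$ on $\gr'$.

For $\zeta\in\gr'$, let $Z_\zeta\subset T^*X$ be the closed set where
$\re h_\zeta\le0$.

\begin{stmt}{7.3 Lemma}
The cycle $\CC(\cF)$ is homologous in $Z_\zeta$ to
$(-1)^n\sum_{x\in X^\zeta}d_{\zeta,x}\,[T_x^*X]$.
\end{stmt}

\begin{proof}
Over $X-X^\zeta$ the set $Z_\zeta$ is a bundle of closed half spaces, whose
Borel--Moore homology vanishes in all degrees. So every $2n$-cycle in $Z_\zeta$
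is homologous to a unique sum $\sum m_x[T_x^*X]$. The same holds over any open
subset of $X$, and therefore $m_x$ depends only on the part of the cycle above
a neighborhood of $x$.

To compute $m_x$ for $\CC(\cF)$, untwist $\cF$ on $N=N'\oplus N''$, make the
root spaces orthogonal, and put $\cS=\cF\otimes\C_{D'\times\overline{D''}}$,
for balls $D'$, $D''$ as in \S5. The microsupport of $\C_{D'}$ consists of
outward conormals, and that of $\C_{\overline{D''}}$ of inward conormals,
besides the zero section. Since $\re a_j\le0$ on $N'$ and $\re a_j\ge0$ on
$N''$, the microsupport of $\C_{D'\times\overline{D''}}$ lies in $Z_\zeta$. So
does $\MS(\cS)$. Above $X^\zeta$ there is nothing to check. Elsewhere, in
coordinates which straighten $v_\zeta$, the set $Z_\zeta$ is a constant half
space, and the microsupport of a tensor product consists of limits of sums of
covectors from the microsupports of the factors \cite[\S6.4]{KSa}.

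The sheaf $\cS$ agrees with $\cF$ near $x$, and vanishes near the other fixed
points. Hence $\CC(\cS)$ is homologous to $m_x[T_x^*X]$, and (3.1) gives
$\chi(X,\cS)=(-1)^nm_x$. On the other hand, (5.3) with the two summands
interchanged shows that $R\Gamma(X,\cS)\cong R\Gamma_{\{x\}}(\cF|_{N'})$ for
suitable radii. This complex is dual to $(R\Gamma_{N'}\cG(x))_x$, so
$\chi(X,\cS)=d_{\zeta,x}$.
\end{proof}

The form $\beta_\zeta$ need not decay on $Z_\zeta$, and we correct this by a
flow. Let $\Xi_\zeta$ be the vector field
$-|\xi|^{-1}\operatorname{grad}\re h_\zeta$, multiplied by a nonnegative cutoff
function of $|\xi|$ which vanishes for $|\xi|\le1$ and equals $1$ for
$|\xi|\ge2$. It is bounded, and invariant under dilations near infinity. Its
flow $F_{\zeta,u}$, $0\le u\le1$, is thus defined everywhere, depends smoothly
on $\zeta$, and commutes with dilations near infinity.

For regular $\zeta$, the function $h_\zeta$ has no critical point off the zero
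section: a critical point lies above a zero of $v_\zeta$, and there
$h_\zeta=\sum a_jz_j\xi_j$. Since $h_\zeta$ is holomorphic for the usual
complex structure, the same is true of $\re h_\zeta$. By homogeneity,
\[
\re h_\zeta\circ F_{\zeta,u}\ \le\ -c\,u\,|\xi|\qquad
\text{on $Z_\zeta$, for large $|\xi|$},
\tag{7.4}
\]
with $c>0$, locally uniformly in $\zeta\in\gr'$. So for $u>0$ the closed form
$F_{\zeta,u}^*\beta_\zeta$ decays exponentially on $Z_\zeta$. For a $2n$-cycle
$C$ in $Z_\zeta$, put
\[
I_\zeta(C)=\int_CF_{\zeta,u}^*\beta_\zeta .
\]
By Stokes' formula, this depends only on the homology class of $C$ in
$Z_\zeta$. It is independent of $u>0$ as well, because
\[
\frac{d}{du}F_{\zeta,u}^*\beta_\zeta\ =\
d\,F_{\zeta,u}^*(i_{\Xi_\zeta}\beta_\zeta).
\tag{7.5}
\]

\begin{stmt}{7.6 Lemma}
If $f$ is supported in $\gr'$, then
$J(f)=\int_{\gr}f(\zeta)\,I_\zeta(\CC(\cF))\,d\zeta$.
\end{stmt}

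\begin{stmt}{7.7 Lemma}
For $x\in X^\zeta$, one has
$I_\zeta([T_x^*X])=(-1)^ne^{\lambda_x(\zeta)}\big/
\prod_{\alpha\in\Phi^+}\alpha_x(\zeta)$.
\end{stmt}

Together with 7.3, these lemmas show that $J$ is given on $\gr'$ by the
function $\sum_xd_{\zeta,x}\,e^{\lambda_x(\zeta)}/\prod\alpha_x(\zeta)$, which
is $\theta(\cF)$ by 4.7b). Their proofs will therefore complete the proof of
theorem 3.2.

\begin{proof}[Proof of lemma 7.6]
Multiply (7.5) by $f(\zeta)$, and integrate over $\zeta$ and over
$0\le u\le1$. By the theorems of Stokes and Fubini, it suffices to show that
\[
\int_{\gr}f(\zeta)\,F_{\zeta,u}^*(i_{\Xi_\zeta}\beta_\zeta)\,d\zeta
\]
decreases rapidly along $\MS(\cF)$, uniformly in $u$. The coefficients of this
form are integrals $\int e^{\psi}A\,d\zeta$. The phase
$\psi=h_\zeta\circ F_{\zeta,u}$ is homogeneous of degree one for large $|\xi|$.
The amplitude $A$ is supported in $\operatorname{supp}f$, and it and each of its
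$\zeta$-derivatives are $O(|\xi|^n)$.

On $\MS(\cF)$ we have $\re\psi\le0$ for all $\zeta$, by (7.2). Consider the
part of $\MS(\cF)$ where $|\xi|$ has a fixed large value, and let $\zeta$ range
over $\operatorname{supp}f$. For $u>0$ we have $\re\psi<0$, by (7.4). For $u=0$
we have $d_\zeta\psi=\mu(x,\xi)\ne0$. By compactness,
$|d_\zeta\psi|^2-\re\psi$ has a positive lower bound. The principle of
non-stationary phase \cite[Theorem 7.7.1]{H} says that for a compact family of
smooth phases with $\re\psi\le0$ and with such a bound,
$|\int e^{R\psi}A\,d\zeta|\le C_k\,R^{-k}\|A\|_{C^k}$ for all $k$ and all
$R\ge1$. This is the required decay.
\end{proof}

\begin{proof}[Proof of lemma 7.7]
Take $u$ small, and use the coordinates of 7.1. The restriction of
$F_{\zeta,u}$ to $T_x^*X=\C^n$ is a map $\xi\mapsto(z(\xi),\eta(\xi))$ with
\[
z=O(u),\qquad\eta=\xi+O(u|\xi|+1),\qquad
\re\sum a_jz_j\eta_j\ \le\ -c\,u\,|\xi|+O(1).
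\]
First move $\eta(\xi)$ to $\xi$ along a straight line. This changes the
exponent $\sum a_jz_j\eta_j$ by $O(u^2|\xi|+1)$, so exponential decay persists
if $u$ is small enough. Then move $z_j(\xi)$ to $-\overline{a_j\xi_j}$ along a
straight line. Exponential decay persists again, because the exponent is linear
in $z$ and ends as $-\sum|a_j\xi_j|^2$. The derivatives of both homotopies grow
at most polynomially, so by Stokes' formula the integral does not change. We
are left with a Gaussian integral:
\[
I_\zeta([T_x^*X])\ =\ e^{\lambda_x(\zeta)}\prod_{j=1}^n\frac1{2\pi i}
\int_\C e^{-|a_j\xi_j|^2}\,\bar a_j\,d\xi_j\wedge d\bar\xi_j
\ =\ e^{\lambda_x(\zeta)}\prod_{j=1}^n\frac{-1}{a_j}\,.\qedhere
\]
\end{proof}

\end{document}
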